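# Cosmohedra at all loop orders, and the cosmohedral worldsheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cosmohedron for every marked surface with boundary, that is, for every order of the topological expansion of the Tr φ³ wavefunction. It is a compact convex body, usually with infinitely many facets. The same construction gives all-loop correlatrons and glues the Symanzik polytopes of all diagrams into one body. We also prove that the expected construction fails: the unweighted cosmohedron inequalities cannot work beyond planar one loop. At tree level we give the cosmohedron a Minkowski decomposition, u-variables, and a worldsheet integral that factorizes at finite α′. We obtain the full wavefunction as a limit of one worldsheet integral. Finally, we realize the cosmohedron so that its facets are Cartesian products.

## 1. Introduction

### 1.1 Previous work

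The tree-level wavefunction of Tr φ³ theory is

$$\Psi_n=\sum_M\prod_{P\in M}\frac1{E_P}.$$

Here M runs over the maximal nested families of subpolygons of an n-gon, called maximal Matryoshkas, and $E_P$ is the perimeter of P.

Arkani-Hamed, Figueiredo and Vazão [1] proposed a polytope with these vertices, the cosmohedron. It is cut from the associahedron by inequalities $\sum_{d\in S}X_d\ge\epsilon_S$. They left two main problems, both restated in [3].

1. Extend the construction to all loop orders. Both the definition and the embedding were expected to carry over, with associahedra replaced by the infinite "surfacehedra".
2. Find the analogues of the Minkowski sums, u-variables and binary geometry that lead from the associahedron to string amplitudes.

Ardila-Mantilla, Arkani-Hamed, Figueiredo and Vazão [2] proved the tree-level construction correct. They sketched a planar one-loop analogue for the first Symanzik polynomial and announced work on higher loops, which to my knowledge has not appeared. They asked for a useful Minkowski decomposition and for a realization whose facets factor geometrically.

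The generalizations of Forcey–Glew–Kim [4] and Frost–Lotter [5] concern finite fans. Frost and Lotter also express $\Psi_n$ as the Laplace transform of a larger fan. Backman and Castillo [6] write the cosmohedron as a *signed* Minkowski sum. Stringy integrals are known for single graphs (see [7]), and the recent paper [8] asks for an integral representation of the full wavefunction.

### 1.2 Definitions

Let Σ be a connected oriented marked surface with nonempty boundary, in the sense of [9]. Punctures are allowed. As usual, we exclude the monogon with at most one puncture and the unpunctured digon and triangle.

An **arc** is an ideal arc together with a sign at each puncture where it ends. The signs are the two spiralling directions, as in the appendix of [2]. A **system** is a set of noncrossing arcs whose signs agree at every puncture. The maximal systems are the signed ideal triangulations, which are dual to cubic ribbon graphs. They all have the same size N. Each arc d has a vector $g_d\in\mathbb Z^N$, recalled in §2.

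The **pieces** of a system S are the components of $\Sigma\setminus S$. A piece remembers the signs of its boundary arcs. Let r(P) be the number of arcs needed to triangulate the piece P.

Start with Σ. Repeatedly choose an uncut piece and cut it along a nonempty set of arcs, so that all arcs used form a system. The set of all pieces that appear, including Σ, is a **Matryoshka**. Matryoshkas are ordered by inclusion. For a polygon this is the poset of [2].

A **vertex** of a convex body is a point with a full-dimensional normal cone. A **cosmohedron for Σ** is a compact convex set in $\mathbb R^N$ such that:

- it is the closed convex hull of its vertices;
- near each vertex it coincides with a polyhedral cone;
- its faces containing a vertex form a poset anti-isomorphic to the poset of Matryoshkas.

When there are infinitely many vertices, there are also limiting faces on which they accumulate.

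### 1.3 Results

Given constants $a_d$, weights $\ell_d>0$ and a function ε on systems, put $X_d(v)=a_d-\langle g_d,v\rangle$ and

$$K=\Big\{v\in\mathbb R^N:\ \sum_{d\in S}\frac{X_d(v)}{\ell_d}\ge\epsilon(S)\ \text{ for all nonempty systems }S\Big\}.\tag{1}$$

**Theorem A.** For every Σ there are $a_d$ and $\ell_d$ such that (1) is a cosmohedron for Σ, with

$$\epsilon(S)=|S|+2^{-N}\Big(\sum_{P\text{ a piece of }S}(2^{r(P)}-1)-(2^N-1)\Big).\tag{2}$$

If Σ is a disc with at most one puncture, one may take all $\ell_d=1$.

This follows from a general chiseling theorem (Theorem 2), which also covers correlatrons and both Symanzik polynomials. The weights cannot be dropped.

**Theorem B.** Suppose that Σ is not a disc with at most one puncture, and that each boundary component has at least two marked points. Suppose the weights are invariant under Dehn twists, for example $\ell_d\equiv1$. Then no choice of $a_d$ and ε makes (1) a cosmohedron in which inequality S defines the facet labelled by S.

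So the original inequalities already fail for the four-point annulus and at planar two loops.

Now let Σ be an n-gon. Let $u_d$ be the dihedral coordinates on $M_{0,n}^+$, let ω be the Parke–Taylor form, and put $x_d=1/u_d-1$. A diagonal **cuts** a subpolygon P if it meets the interior of P. Let ∂P be the set of sides of P that are diagonals of Σ. Define

$$F_P=1+\sum_{d\text{ cuts }P}x_d,\qquad U_P=\prod_{A\subseteq\partial P}\Big(F_P+\sum_{e\in A}x_e\Big)^{(-1)^{|A|}}.\tag{3}$$

**Theorem C.**

(a) Let D be the product of linear forms whose Newton polytope is Loday's associahedron. Each $DF_P$ is a polynomial with positive coefficients. The Minkowski sum $\mathrm{Newt}(D)+\sum_P\mathrm{Newt}(DF_P)$ is a cosmohedron, with the normal fan of [2].

(b) For $P\ne\Sigma$ we have $0<U_P<1$. These functions extend continuously to a compactification of $M_{0,n}^+$ homeomorphic to the cosmohedron. There $U_P$ vanishes exactly on the faces whose Matryoshka contains P. If P and Q overlap and are not nested, then
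$$U_P+U_Q>1\quad\text{on }M_{0,n}^+.$$
In particular, $U_P=0$ forces $U_Q=1$.

(c) Put $I_\Sigma(\delta)=\int\omega\prod_PU_P^{\delta_P}$, with P = Σ included in the product. Put $X_S=\sum_{P\text{ a piece of }S}\delta_P-\delta_\Sigma$. For real δ, the integral converges exactly when $X_S>0$ for all $S\neq\emptyset$. As α → 0, $\alpha^{n-3}I_\Sigma(\alpha\delta)$ tends to the canonical function of the cosmohedron. If δ tends, within the region of convergence, to a point where $X_S$ alone vanishes, then
$$X_S\,I_\Sigma\longrightarrow J_S\prod_{P\text{ a piece of }S}I_P .$$
Here $J_S$ is the stringy integral (9) of the bracket associahedron of the tree dual to S.

(d) For all positive values of the $E_P$,
$$\Psi_n=\frac{n-2}{E_\Sigma}\lim_{\alpha\to0^+}\alpha^{n-2}\int_{M_{0,n}^+}\omega\prod_{4\le|P|<n}U_P^{\alpha E_P}\prod_{|P|=3}U_P^{\alpha^2}E_P^{\,U_P-1}.$$

**Theorem D.** The subpolygons P of an n-gon have cosmohedra $K_P$ with the following property. The facet of $K_P$ labelled by S is the orthogonal Cartesian product of a bracket associahedron and the polytopes $K_Q$, where Q runs over the pieces of S.

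Theorems C and D are tree-level statements. I do not claim that the integrals in Theorem C come from a physical string theory.

## 2. The fan of a surface

Fix an ideal triangulation $T_0$ without self-folded triangles. Turn each arc d into a curve $L_d$ by sliding its boundary endpoints slightly along the oriented boundary and making its other ends spiral according to their signs. These are the non-closed laminates of Fomin and Thurston [10]. The curves of a system are disjoint.

The **itinerary** of $L_d$ is its non-backtracking path through the triangles of $T_0$. In each triangle it turns left or right. It has finitely many changes of direction.

The vector $g_d\in\mathbb Z^{T_0}$ is the vector of shear coordinates. A crossing of an edge of $T_0$ contributes +1 to that coordinate at a left-to-right change, −1 at a right-to-left change, and 0 otherwise. Let $C_S$ be the cone spanned by the $g_d$ with $d\in S$.

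We use three published facts.

- Shear coordinates determine a lamination [10, Theorem 12.3]. In particular $g_d\ne0$, so $L_d$ changes direction at least once.
- The cones of tagged triangulations have dense union in $\mathbb R^N$ [11, Theorem 1.5].
- For a polygon, the cones $C_S$ form a type A g-vector fan. This is the normal fan of a simple polytope [12].

The vectors of two conjugate tagged arcs add up to the vector of the enclosing loop. So each tagged cone is a union of cones $C_S$, and we obtain:

**(H1)** The union of the cones $C_S$ is dense in $\mathbb R^N$.

An arc of a triangulation can be flipped unless it is the radius of a self-folded triangle. In that case its sign at the inner puncture can be changed instead. Hence:

**(H2)** Every system of size N − 1 lies in exactly two maximal systems.

The next lemma concerns the "headlight functions" of [13]. We obtain a convex decomposition for them by unrolling the surface to a polygon.

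**Lemma 1 (H3).** For each arc d there are support functions $p_d,q_d$ of polytopes in $\mathbb R^N$, both linear on every $C_S$, such that $\alpha_d=p_d-q_d$ is nonnegative on $\mathbb R^N$ and $\alpha_d(g_e)=\delta_{de}$.

*Proof.* For a polygon, define $\alpha_d$ by linear interpolation on the fan. Let $q_d$ be a large multiple of the support function of a polytope with this normal fan. Then $p_d=q_d+\alpha_d$ is convex.

In general, choose a finite part π of the itinerary of $L_d$. At a non-spiralling end, let π run to the boundary. At a spiralling end, let it continue for two full circuits of the puncture after the last change of direction.

We claim that π occurs exactly once in the itinerary of $L_d$, counting both directions, and in no other $L_e$.

Consider a simple curve that turns right and then turns left for two full circuits of a puncture. It first enters some triangle from the side opposite the puncture. One circuit later it crosses the corner of that triangle at the puncture. The second passage is closer to the puncture, so the curve is trapped by its previous circuit and spirals forever. The same holds with left and right exchanged.

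Thus an occurrence of π determines the whole itinerary. That itinerary has no shift symmetry, because it has finitely many changes of direction and at least one. It is not its own reverse, because it does not backtrack. This proves the claim.

Glue copies of the successive triangles of π into a triangulated polygon Π, with its natural map to Σ. The path π crosses Π as the curve of some diagonal $\tilde d$. Let $\pi^*$ be the linear map that gives each diagonal in the triangulation of Π the coordinate of its image in $T_0$.

The curves of a system S pull back to disjoint curves in Π. Those with no change of direction have zero shear coordinates. The others are finite in number, and are the curves of noncrossing diagonals, possibly repeated.

Shear coordinates are local, so $\pi^*g_e$ is the sum of the vectors of the curves pulled back from $L_e$. Therefore $\pi^*$ maps $C_S$ into a single cone of the fan of Π. Moreover $\alpha_{\tilde d}(\pi^*g_e)$ counts the occurrences of π in $L_e$, so it equals $\delta_{de}$.

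Take $p_d=p_{\tilde d}\circ\pi^*$ and $q_d=q_{\tilde d}\circ\pi^*$. ∎

For $w\in C_S$, the number $\alpha_d(w)$ is the coefficient of $g_d$ in w. So the cones $C_S$ form a simplicial fan.

## 3. Chiseling infinitely many vertices

### 3.1 The general theorem

This subsection applies to any countable pure simplicial complex of "systems", with maximal faces of size N and vectors $g_d\in\mathbb R^N$ satisfying (H1)–(H3). The normal fan of any simple polytope is an example.

Choose $\ell_d>0$ with
$$\sum_d\ell_d\,(\operatorname{Lip}p_d+\operatorname{Lip}q_d)<\infty .$$
If there are finitely many arcs, $\ell_d=1$ will do. Set

$$h_0=\sum_d\ell_d(2p_d+q_d),\qquad a_d=h_0(g_d),\qquad y_d=\ell_d\alpha_d,\qquad\rho_S=\sum_{d\in S}g_d/\ell_d .$$

For w in the fan, let $S_t(w)=\{d:y_d(w)>t\}$. Then

$$w=\int_0^\infty\rho_{S_t(w)}\,dt.\tag{4}$$

Call ε **admissible** if $\epsilon(\emptyset)=0$ and each increment $\epsilon(S\cup d)-\epsilon(S)$, for $d\notin S$, lies in [0,1] and is nondecreasing in S. For a maximal system T, let

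$$B_T=\{\mu\in\mathbb R^T:\ \mu(S)\ge\epsilon(S)\text{ for }S\subseteq T,\ \ \mu(T)=\epsilon(T)\},$$

where $\mu(S)=\sum_{d\in S}\mu_d$.

By Edmonds' greedy theorem [14], the vertices of $B_T$ are the vectors of increments along orderings of T. The same theorem gives, for $w\in C_T$,

$$\hat\epsilon(w):=\int_0^\infty\epsilon(S_t(w))\,dt=\min_{\mu\in B_T}\sum_{d\in T}\mu_dy_d(w).$$

The minimum is attained by ordering T by decreasing $y_d$. For a vertex μ, let $C(T,\mu)\subseteq C_T$ be the full-dimensional cone on which μ attains it.

**Theorem 2.** For every admissible ε, the set K in (1) is compact and is the closed convex hull of its vertices. Its vertices are the points $v_{T,\mu}$ given by $X_d=\ell_d\mu_d$ for $d\in T$, where μ is a vertex of $B_T$. The normal cone at $v_{T,\mu}$ is $C(T,\mu)$, and K coincides with a polyhedral cone near this point.

*Proof.* Fix T and μ. Extend μ by setting $\mu_d=1$ for $d\notin T$, and put

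$$f_{T,\mu}=h_0-\sum_d\mu_dy_d=\sum_d\ell_d\big[(2-\mu_d)p_d+(1+\mu_d)q_d\big].$$

All coefficients are positive. So $f_{T,\mu}$ is convex and positively homogeneous, with a Lipschitz bound independent of (T, μ). It equals $\langle v_{T,\mu},\cdot\rangle$ on the full-dimensional cone $C_T$. Hence

$$\langle v_{T,\mu},w\rangle\le f_{T,\mu}(w)\qquad\text{for all }w\in\mathbb R^N.\tag{5}$$

Suppose equality holds at w. Then each $p_d$ and each $q_d$ agrees at w with its linear extension from $C_T$. So for $d\in T$, the coefficient of $g_d$ in the expansion of w in the basis T equals $\alpha_d(w)\ge0$. Thus **equality in (5) forces $w\in C_T$.**

For any system S, the bound on increments gives
$$\mu(S)\ge\epsilon(S\cap T)+|S\setminus T|\ge\epsilon(S).$$
Integrating over the sets $S_t(w)$ shows that $f_{T,\mu}\le h_0-\hat\epsilon$ on the whole fan, with equality on $C(T,\mu)$.

Therefore $H=\sup_{T,\mu}f_{T,\mu}$ is a finite sublinear function on $\mathbb R^N$ that equals $h_0-\hat\epsilon$ on the fan.

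The inequalities (1) say that $\langle v,\rho_S\rangle\le H(\rho_S)$. By (4) they imply $\langle v,\cdot\rangle\le H$ on the fan, and hence everywhere by (H1). So K is the compact convex set with support function H.

By (5), $v_{T,\mu}\in K$. By the equality case of (5), its normal cone is exactly $C(T,\mu)$. These cones have dense union. So there are no other vertices, and K is the closed convex hull of these.

Finally, let $v=v_{T,\mu}$ and consider a facet of $C(T,\mu)$. By (H2), a relatively open part of this facet lies in the normal cone of another vertex v′. Then $v'-v$ is an outer normal of the facet. These finitely many vectors generate the polar cone of $C(T,\mu)$, and that cone contains $K-v$. So the cone coincides with $K-v$ near 0. ∎

Taking ε = 0 gives a surfacehedron, as an infinite Minkowski sum of linear images of associahedra. Surfacehedra and their Minkowski-sum description were proposed by the authors of [13].

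### 3.2 Proof of Theorem A

**The cones.** For w in the fan, let M(w) be the set of all pieces of the systems $S_t(w)$, for $t\ge0$. This is a Matryoshka. For $P\neq\Sigma$, define the **lifetime** $\phi_P(w)$ as the length of the set of $t\ge0$ for which P is a piece of $S_t(w)$. Then $P\in M(w)$ exactly when $\phi_P(w)>0$.

Given a Matryoshka M, let S(M) be the system of all arcs that are cut. For $d\in S(M)$, let $P_d$ be the smallest member of M containing d in its interior. Put
$$C_M=\{w\in C_{S(M)}:\ y_d\ge y_e\text{ whenever }P_d\supseteq P_e\}.$$

On this cone, write $y_P$ for the common value of the $y_d$ with $P_d=P$, and set $y_P=0$ for minimal P. Let $P^+$ be the parent of P, with $y_{\Sigma^+}=\infty$. The pieces of $S_t(w)$ are the $P\in M$ with $y_P\le t<y_{P^+}$.

So $M(w)\subseteq M$, and $C_M$ is cut out of its span by the inequalities $\phi_P=y_{P^+}-y_P\ge0$. These can all be strict at once.

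Conversely, suppose $M(w)\subseteq M$. Each arc in the support of w bounds a member of M, so $w\in C_{S(M)}$. If $y_d<y_e$, the piece of $S_{y_d}(w)$ containing d belongs to M and does not contain e. Hence $P_d\not\supseteq P_e$. So $w\in C_M$.

Thus $C_M=\{w:M(w)\subseteq M\}$. Its faces are exactly the cones $C_{M'}$ with $M'\subseteq M$.

**The function (2).** The exponential choice follows Devadoss [15]. Cutting a piece P with $r=r(P)$ along one arc produces one or two pieces, whose values of r add up to r − 1. The increment of ε is therefore
$$1-2^{-N}m,\qquad\text{where }2^{r-1}\le m\le2^r-1.$$
It lies in (0,1), depends only on P and the arc, and determines r.

Enlarging S either leaves the piece containing the arc unchanged or lowers its r. So ε is admissible.

For generic $w\in C_T$, the greedy vertex μ depends only on the maximal Matryoshka M(w). Conversely, μ determines every $r(P_d)$. This determines M(w) recursively, since the first arc cut in P is the only arc of T inside P with $r(P_d)=r(P)$.

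So the cones $C(T,\mu)$ are exactly the $C_M$ with M maximal. Theorem 2 now gives Theorem A. A disc with at most one puncture has finitely many arcs, which gives the last assertion. ∎

### 3.3 Symanzik polytopes and correlatrons

Let k(S) be the number of pieces of S. For j = 1, 2, take $\epsilon(S)=\max(0,k(S)-j)$.

On a triangulation T, the function $|S|-\epsilon(S)$ is a matroid rank function. Its bases are the complements of the spanning j-forests of the dual graph. So ε is admissible, and $\mathbf 1-B_T$ is the Newton polytope of the j-th Symanzik polynomial as defined in [2]. Theorem 2 glues these polytopes, over all diagrams on Σ, into one convex body.

For the correlatron, add two mutually incompatible elements + and −, compatible with every arc, with vectors $\pm e_{N+1}$. Properties (H1)–(H3) persist. With ε as in (2), set
$$\epsilon'(S)=\epsilon'(S\cup\{-\})=0,\qquad\epsilon'(S\cup\{+\})=\epsilon(S)/N.$$
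This is admissible, because ε is admissible and increasing.

A greedy vertex for $T\cup\{+\}$ records exactly two things. One is the system $\mathcal C$ of arcs preceding +, which are those with $\mu_d=0$. The other is a maximal Matryoshka on each piece of $\mathcal C$. These pairs label the terms of the correlator in [3]. The remaining vertices form a surfacehedron facet, as required there.

## 4. Proof of Theorem B

**An annulus.** Choose a simple closed curve γ and an arc e with distinct endpoints crossing γ once. If Σ has positive genus, take γ nonseparating. Otherwise take γ parallel to a boundary component. Fix a sign at every puncture.

A neighbourhood of $e\cup\gamma$ is an annulus bounded by loops d and f based at the two ends of e. By our hypotheses, neither loop is contractible or a boundary segment. So both are arcs.

Let $e_m$ be the image of e under m Dehn twists about γ. Then $e_m$ and $e_{m+1}$ triangulate the annulus. Choose a system R outside the annulus so that $R\sqcup\{d,f,e_m,e_{m+1}\}$ is a triangulation for every m.

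The arcs d and f lie in the same piece of R. They have no common endpoint, so they are not sides of one triangle. Hence they lie in different pieces of $R\cup\{e_m,e_{m+1}\}$.

For large m, one more twist inserts one more period of γ into the itinerary of $L_{e_m}$ (compare [11, §2]). So $g_{e_{m+1}}-g_{e_m}$ is eventually constant. Replace each $g_c$ by $g_c/\ell_c$, note that $\ell_{e_m}$ is constant, and shift the index. We then have
$$g_{e_m}=g_{e_0}+m\kappa\qquad(m\ge0)$$
for some vector κ.

**A gap independent of m.** Suppose K is a cosmohedron as in the statement, with support function h. Its vertices $v_M$ are distinct. Inequality S is tight at $v_M$ whenever all pieces of S belong to M. So (4) gives

$$h(w)=\int_0^\infty h(\rho_{S_t(w)})\,dt\qquad\text{on the fan.}\tag{6}$$

For $S\subseteq\{f,e_m,e_{m+1}\}$, put $\Delta(S)=h(\rho_{R\cup S\cup d})-h(\rho_{R\cup S})$. We need three properties.

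1. Δ is nonincreasing in S. This follows from (6), the subadditivity of h, and the identity $\rho_{A\cup B}+\rho_{A\cap B}=\rho_A+\rho_B$.
2. $\Delta(e_m,e_{m+1},f)=\Delta(e_m,e_{m+1})$. Here d and f lie in different pieces, so the pieces of all four systems involved belong to one Matryoshka.
3. $\Delta(f)\ne\Delta(\emptyset)$. Cut one arc at a time: first R, then d and f in either order, then $e_0$ and $e_1$. The two maximal Matryoshkas differ, because d and f lie in one piece of R. If $\Delta(f)=\Delta(\emptyset)$, their vertices would pair equally with every g-vector of this triangulation, and so would coincide.

Together these give

$$\Delta(e_m,e_{m+1})\le\Delta(f)<\Delta(\emptyset)\qquad\text{for all }m.\tag{7}$$

**The limit.** The function $t\mapsto h(w+t\kappa)-t\,h(\kappa)$ is nonincreasing and bounded below by $-h(-w)$. Let $\bar h(w)$ be its limit as $t\to\infty$, and put
$$G(a)=\bar h(2\rho_R+a\,g_d+2g_{e_0}).$$

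We compute differences of G from (6) along two sequences. Along $2g_{e_m}=2g_{e_0}+2m\kappa$,
$$G(1)-G(0)=\lim_m\Delta(e_m)=G(2)-G(1).$$
Along $g_{e_m}+g_{e_{m+1}}=2g_{e_0}+(2m+1)\kappa$,
$$G(1)-G(0)=\lim_m\Delta(e_m,e_{m+1}),\qquad G(2)-G(1)=\Delta(\emptyset).$$

Hence $\Delta(e_m,e_{m+1})\to\Delta(\emptyset)$. This contradicts (7). ∎

## 5. The worldsheet: proof of Theorem C

We work in the framework of stringy canonical forms [16]. The alternating product (3) is modelled on the u-variables of generalized permutohedra [17].

Label the vertices of Σ by $0,\dots,n-1$. Let $t_i=e^{w_i}$, for $1\le i\le n-2$, be the gaps between the n − 1 finite marked points. This identifies $M_{0,n}^+$ with $\mathbb R^{n-2}/\mathbb R\mathbf 1$, and ω with Lebesgue measure.

Put $t_{ab}=\sum_{a<i<b}t_i$ and $D=\prod_{b-a\ge2}t_{ab}$. With the convention $t_0=t_{n-1}=\infty$,

$$x_{ab}=\frac{t_at_b}{t_{ab}\,(t_a+t_{ab}+t_b)}.\tag{8}$$

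We use Loday's unimodular fan, with $g_{ab}=-\sum_{a<i<b}e_i$ and $\ell_d=1$. The coefficient of $g_{ab}$ in w is
$$y_{ab}=\max\big(0,\ \min(w_a,w_b)-\max_{a<i<b}w_i\big).$$
By (8), $\log(1+x_d)=y_d+O(1)$ uniformly in w.

### Part (a)

For $A\subseteq\partial P$, let $F_{P,A}=F_P+\sum_{e\in A}x_e$. By (8), $DF_{P,A}$ is a homogeneous polynomial with positive coefficients. We have $\log F_{P,A}=m_{P,A}+O(1)$, where
$$m_{P,A}=\max\{y_d:\ d\text{ cuts }P\text{ or }d\in A\}.$$
So the support function of $\mathrm{Newt}(DF_{P,A})$ is that of $\mathrm{Newt}(D)$ plus $m_{P,A}$.

Let M be maximal, with triangulation T. By convexity, the triangles of T meeting the interior of P form a subtree of the dual tree. Its edges are the diagonals of T that cut P. Every element of $A\cap T$ is an edge incident to this subtree. So the diagonals of T appearing in $m_{P,A}$ form a connected set of edges.

If this set is empty, $m_{P,A}=0$ on $C_M$. Otherwise, take the smallest member of M containing the set in its interior. By connectedness, the diagonal that splits this member belongs to the set. It attains the maximum throughout $C_M$. Thus **$m_{P,A}$ is linear on every $C_M$.**

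Two different maximal Matryoshkas with the same T split some common member P along different diagonals. So $m_{P,\emptyset}$ is given by different linear functions on their cones. The summand $\mathrm{Newt}(D)$ separates different triangulations. Hence the maximal normal cones of the sum are exactly the $C_M$.

### Part (b)

For $P\ne\Sigma$, Frullani's integral gives
$$-\log U_P=\int_0^\infty\frac{ds}s\,e^{-sF_P}\prod_{e\in\partial P}(1-e^{-sx_e}).$$
This is positive. Keeping only one factor of the product gives $U_P\ge F_P/(F_P+x_e)$ for each $e\in\partial P$.

Suppose P and Q overlap and are not nested. Some vertex of Q lies strictly beyond a side e of P, so e cuts Q. Likewise some side e′ of Q cuts P. Then $F_P>x_{e'}$ and $F_Q>x_e$, and so
$$U_P+U_Q>\frac{x_{e'}}{x_{e'}+x_e}+\frac{x_e}{x_e+x_{e'}}=1.$$

Inclusion–exclusion gives
$$\sum_{A\subseteq\partial P}(-1)^{|A|}m_{P,A}=-\max\big(0,\min_{e\in\partial P}y_e-m_{P,\emptyset}\big)=-\phi_P.$$
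Therefore $\log U_P=-\phi_P+O(1)$. Also $\log U_\Sigma=\max_dy_d+O(1)$.

Compactify $M_{0,n}^+$ by the nonnegative part of the toric variety of the fan $\{C_M\}$. The moment map identifies this space, stratum by stratum, with the cosmohedron [18, §4.2].

By (a), on the chart of $C_M$ each of D and $DF_{P,A}$ is a monomial times a positive continuous function. So $U_P$ is the monomial $e^{-\phi_P}$ times such a function. Since $\phi_P\ge0$ on $C_M$, this monomial is continuous on the chart. It vanishes on the stratum of $C_{M'}$ exactly when $\phi_P\not\equiv0$ on that cone, that is, when $P\in M'$.

### Part (c)

The integrand is $f=\exp(-\theta+O(|\delta|))$, where
$$\theta(w)=\sum_{P\ne\Sigma}\delta_P\phi_P-\delta_\Sigma\max_dy_d=\int_0^\infty X_{S_t(w)}\,dt .$$
The function θ is linear on each $C_M$, and $\theta(\rho_S)=X_S$. This gives the convergence criterion.

Rescaling w and applying dominated convergence gives $\alpha^{n-3}I_\Sigma(\alpha\delta)\to\int e^{-\theta}$. This is the dual-volume formula for the canonical function with facet variables $X_S$.

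For the factorization, write $w=v+r\rho_S$, with v in the span of a lattice complement to $\rho_S$. As $r\to\infty$, formula (8) gives the usual degeneration of dihedral coordinates:

- if $d\in S$, then $x_d\sim e^r\xi_d$ for some $\xi_d>0$;
- if d is a diagonal of a piece P, then $x_d$ tends to the corresponding coordinate on $M_{0,P}^+$;
- if d crosses S, then $x_d\to0$.

Translating w by $c\,g_d$, for $d\in S$, adds c to $\log\xi_d$ and changes none of the other limits. So dv becomes the product of the Parke–Taylor forms of the pieces and the measure $\prod_d d\log\xi_d$ modulo scaling.

Let Q be a polygon that is a union of pieces, and let $S_Q$ be the set of diagonals of S inside Q. Define
$$V_Q=\prod_{A\subseteq\partial Q}\Big(\sum_{d\in S_Q\cup A}\xi_d\Big)^{(-1)^{|A|}},$$
omitting the empty sum when Q is a single piece. Set

$$J_S=\int_{\mathbb R_{>0}^S/\mathbb R_{>0}}\ \prod_QV_Q^{\delta_Q}\ \prod_dd\log\xi_d.\tag{9}$$

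The integrand has degree $-X_S$, so (9) makes sense when $X_S=0$. It is a product of powers of the linear forms indexed by the brackets of the dual tree.

Use a superscript P for the functions (3) of the polygon P. Substituting the limits above into (3) gives the following.

| Polygon | Behaviour as $r\to\infty$ |
|---|---|
| Σ | $U_\Sigma\sim e^rV_\Sigma$ |
| $Q\ne\Sigma$, a union of at least two pieces | $U_Q\to V_Q$ |
| P, a piece | $U_P\sim e^{-r}V_P\,U_P^P$ |
| Q strictly inside a piece P | $U_Q\to U_Q^P$ |
| any other Q | $U_Q\to1$ |

In the fourth row, Q has a side that is a diagonal of P. The divergent factors cancel in pairs on adding or removing that side from A. In the last row, Q overlaps some piece without nesting, so (b) applies.

Hence $e^{rX_S}f$ tends to the product $f_S(v)$ of the integrands of $J_S$ and the $I_P$. The convergence is locally uniform in δ.

It remains to dominate. Use (4) to write $w=a\rho_S+\sum_{S'\ne S}a_{S'}\rho_{S'}$ with nonnegative coefficients, and let $b=\sum a_{S'}$. Then $|v|+|r-a|\le Cb$. All other $X_{S'}$ stay bounded away from zero. So for some c > 0 and all small $X_S$,
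$$\theta\ \ge\ X_Sa+c\,(|r-a|+|v|)\ \ge\ X_S|r|+c|v|.$$
For r < 0 we also have $\theta\ge c|r|$.

Substitute $r=s/X_S$ in $X_SI_\Sigma$. The integrand is at most $Ce^{-|s|-c|v|}$. It tends to $e^{-s}f_S(v)$ for s > 0 and to 0 for s < 0. Dominated convergence proves (c).

### Part (d)

Fix a maximal M with triangulation T. On $C_M$, use as coordinates $s=\min_{d\in T}y_d$ and the n − 4 lifetimes $\phi_P$ of the members with $4\le|P|<n$.

These lifetimes, together with $y_\Sigma$, are unimodular linear coordinates. Moreover $y_\Sigma-s$ is a function of the lifetimes. So our coordinates give a measure-preserving bijection from $C_M$ to an orthant.

Each triangle of T has lifetime between s and $s+\sum_P\phi_P$. Polygons outside M have lifetime zero.

Substitute $\phi_P=b_P/\alpha$ and $s=\sigma/\alpha^2$. The Jacobian cancels $\alpha^{n-2}$.

As α → 0 with σ > 0, we have $U_P\to0$ for the n − 2 triangles of T. Every other triangle overlaps one of these, so its $U_P$ tends to 1 by (b). The integrand therefore tends to
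$$\exp\Big(-\sum_PE_Pb_P-(n-2)\sigma\Big)\prod_{P\in M,\ |P|=3}E_P^{-1}.$$
It is bounded by a constant multiple of this limit.

The integral of the limit is $\frac1{n-2}\prod_{P\in M\setminus\{\Sigma\}}E_P^{-1}$. Summing over M proves (d). ∎

## 6. Geometric factorization: proof of Theorem D

Here we change the normal fan. The new facet normals are centres of the faces of an associahedron, as in Broadie's construction of antiprisms [19].

**Centres.** For $P=\{p_0<\dots<p_m\}$, let $L(P)=\{p_1,\dots,p_{m-1}\}$. With B = 3n, put
$$Z(P)=B^{p_m-p_0}-\sum_iB^{p_{i+1}-p_i},\qquad z_P=\frac{Z(P)}{|L(P)|}.$$

A diagonal d of P splits it into an upper part Q, which contains the side $p_0p_m$, and a lower part R. Then $L(P)=L(Q)\sqcup L(R)$ and $Z(P)=Z(Q)+Z(R)$.

With $k=p_m-p_0$, we have $z_Q\ge2B^{k-1}$ and $z_R\le B^{k-1}$. Hence $z_Q>z_P>z_R$. Define
$$\eta_{P,d}=\frac1{z_Q-z_R}\Big(\frac{\mathbf 1_{L(Q)}}{|L(Q)|}-\frac{\mathbf 1_{L(R)}}{|L(R)|}\Big).$$

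For a system S in P, let $w_S\in\mathbb R^{L(P)}$ take the value $z_{P'}$ on $L(P')$, for each piece P′ of S.

**Lemma 3.** $\langle\eta_{P,d},w_S\rangle\le1$, with equality exactly when $d\in S$.

*Proof.* The coordinates of $w_S$ add up to Z(P). So we must show that $w_S(L(R))\ge Z(R)$, with equality exactly when $d\in S$.

As d varies, the inequalities $w(L(R))\ge Z(R)$ define a Loday associahedron in the hyperplane $w(L(P))=Z(P)$ [2, §4.1]. Indeed, the Minkowski coefficients of its positive-dimensional simplices are mixed second differences of the strictly convex function $k\mapsto B^k$, so they are positive.

If $d\in S$, equality holds by additivity of Z. If d is a diagonal of a piece P′, with lower part R′ in that piece, the slack is $|L(R')|(z_{P'}-z_{R'})>0$.

These diagonals give all the facets of the face labelled S. So $w_S$ lies in the relative interior of that face, and the remaining inequalities are strict too. ∎

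**Vertices.** Let $b(P)=\lambda^{|P|-3}$, with λ large. For a triangle put $c_M=0$. If a maximal Matryoshka M on P first splits P along d into Q and R, put
$$c_M=\big(b(P)-b(Q)-b(R)\big)\,\eta_{P,d}+c_{M|Q}+c_{M|R}.$$
This vector is supported on L(P) and has coordinate sum zero. Let $K_P=\operatorname{conv}\{c_M\}$.

We claim that

$$\langle c_M,w_S\rangle\le b(P)-\sum_{P'\text{ a piece of }S}b(P'),\tag{10}$$

with equality exactly when all pieces of S belong to M. We use induction on $r=|P|-3$.

- If S is empty, both sides vanish.
- If $d\in S$, the claim follows from Lemma 3 and the claims for Q and R.
- If S is nonempty and $d\notin S$, then not all pieces of S belong to M. The left side is $\lambda^r\langle\eta_{P,d},w_S\rangle+O(\lambda^{r-1})$, and the right side is $\lambda^r+O(\lambda^{r-1})$. By Lemma 3 the inequality is strict for large λ.

There are finitely many cases, so one λ works for all subpolygons.

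**Combinatorial type.** We use the following criterion [20, Theorem 2.2]. A nonnegative matrix is a slack matrix of a realization of a given r-polytope if it has the correct zero pattern, has rank r + 1, and has the all-ones vector in its column span.

The matrix of slacks in (10), with rows M and columns $S\ne\emptyset$, has the zero pattern of the cosmohedron. It factors through the matrix with rows $(1,c_M)$, so its rank is at most r + 1. A flag of faces gives a nonsingular triangular submatrix of size r + 1.

So the rank is r + 1, the two matrices have the same column span, and this span contains the all-ones vector. Hence $K_P$, which is affinely isomorphic to the convex hull of the rows, is a cosmohedron.

**Facets.** A vertex of the facet S is an independent choice of a maximal bracketing β of the tree dual to S and a maximal Matryoshka $M_Q$ on each piece Q. By construction,
$$c_M=c_\beta+\sum_Qc_{M_Q},$$
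where $c_\beta$ depends only on β and is constant on each L(Q).

Each $c_{M_Q}$ is supported on L(Q) and has coordinate sum zero. So the summands lie in mutually orthogonal subspaces, and the facet is
$$\operatorname{conv}\{c_\beta\}\times\prod_QK_Q.$$
The first factor is a translate of the face obtained by fixing all the $M_Q$. Its faces correspond to bracketings, so it is a bracket associahedron. ∎
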